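# Merging of Viscous Shocks in a Gas: the Normal Form for All Times and the Wave Emitted in the Interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

This work carries the Normal Form (NF) analysis of multiple fronts from the perturbed Burgers equation to the system from which that equation is derived, the barotropic Navier–Stokes equations. We prove that any number of shocks of one family, with amplitudes $O(\epsilon)$ and prescribed at $t=-\infty$, determine exactly one solution. After a velocity update and a slow shift, it stays within a relative error $O(\epsilon)$ of a multi-front solution of an integrable NF for $-\infty<t<\infty$.

The interaction emits a backward-running rarefaction of amplitude $O(\epsilon^3)$. Its profile is given explicitly by the space integral of the canonical obstacle to integrability. We identify this wave with a relative error $O(\epsilon^{1/2}\ln(1/\epsilon))$, uniformly in time. The emission also fixes the velocity update of the merged front.

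**Keywords:** wave interactions, obstacles to asymptotic integrability, perturbed Burgers equation, viscous shocks, compressible Navier–Stokes equations.

## 1. The problem of the wave generated in the interaction

The interaction of weak shocks has been studied along two lines. The first is perturbative. In lowest order, waves that run in one direction obey the Burgers equation, whose multi-front solutions describe the confluence of shocks [5]. The next order gives

$$w_T=2ww_X+w_{XX}+\epsilon\,(3\alpha_1w^2w_X+3\alpha_2ww_{XX}+3\alpha_3w_X^2+\alpha_4w_{XXX}).\tag{1}$$

In the NF method [3], one tries to map Eq. (1) to an equation built of the symmetries $S^{(n)}=\partial_XG^{(n)}$, where $G^{(0)}=1$ and $G^{(n+1)}=(\partial_X+u)G^{(n)}$. An obstacle remains unless $\gamma=2\alpha_1-\alpha_2-2\alpha_3+\alpha_4$ vanishes [4]. Veksler and Zarmi [1, 2] wrote it in the canonical form $\gamma R_{21}$, with

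$$R_{21}[u]=S^{(2)}G^{(1)}-S^{(1)}G^{(2)}=u^2u_X+uu_{XX}-u_X^2 .\tag{2}$$

They kept the NF integrable by letting the corrections depend explicitly on $X$ and $T$, and concluded that the interaction changes the front velocity and generates a new wave. Their Burgers analysis is formal and of first order. The new wave, and its boundedness, were found numerically.

The second line treats conservation laws directly. In an inviscid barotropic gas, two overtaking weak shocks produce a shock and a reflected rarefaction of cubic strength; see [6, 7] for this classical theory. Serre [8] studied viscous interactions through solutions defined for all times, with the identity as viscosity matrix. Scalar mergers are treated in [9, 10]. For the Navier–Stokes equations, Kang, Vasseur and Wang [11] proved the asymptotic stability of a shock followed by a rarefaction. Li, Wang and Wang [12] recently established the vanishing viscosity limit for two interacting shocks of the same family. In that limit the collision region shrinks to a point. To our knowledge, these works neither determine the profile of the emitted wave nor control the solution to an accuracy finer than its amplitude.

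We join the two lines. The expansion is performed in the full gas equations, through two orders beyond the Burgers approximation, and is justified for all times and any number of fronts.

## 2. Approach for following the fronts for all times

### 2.1 The general ideas

In Lagrangian coordinates, the specific volume $v$ and the velocity $\mathcal U$ obey $v_t=\mathcal U_x$ and $\mathcal U_t+p(v)_x=(\mu(v)\mathcal U_x/v)_x$. Here $p$ and $\mu$ are smooth, $p'<0<p''$ and $\mu>0$. With $g'=\mu/v$ and the effective velocity $h=\mathcal U-g(v)_x$ [16], the system reads

$$v_t-h_x=g(v)_{xx},\qquad h_t+p(v)_x=0.\tag{3}$$

After affine changes of the variables, the state at $x=-\infty$ is $(0,0)$ and

$$p(0)=g(0)=0,\qquad p'(0)=-1,\qquad p''(0)=4,\qquad g'(0)=2.\tag{4}$$

Put $c=\sqrt{-p'}$ and $\mathcal C(v)=\int_0^vc$. We use the variables

$$v=\epsilon w,\quad h=\epsilon b,\quad X=\epsilon(x-t),\quad T=\epsilon^2t,\quad s=T+\tfrac12\epsilon X=\tfrac12\epsilon^2(x+t).\tag{5}$$

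With $D=\partial_T-\epsilon^{-1}\partial_X=\epsilon^{-2}\partial_t$, Eq. (3) becomes

$$Dw-\epsilon^{-1}b_X=K(w)_{XX},\qquad Db+\epsilon^{-1}P(w)_X=0.\tag{6}$$

Here $K(w)=g(\epsilon w)/\epsilon$ and $P(w)=p(\epsilon w)/\epsilon=-w+\epsilon Q(w)$. At $\epsilon=0$, $K=2w$ and $Q=2w^2$.

Three ideas are used:

(i) As in [1], single waves are accounted for first. We use exact fronts, so that the remaining driving terms are confined to a bounded region of the $X$–$T$ plane.

(ii) The part of a driving term that cannot be integrated within this region is carried away by a wave that depends on $s$.

(iii) The error is estimated through potentials until the fronts have merged, and through a weighted relative entropy afterwards.

### 2.2 Construction of the zero-order term

A front of Eq. (6) that joins $w=k_-$ to $w=k_+>k_-$ depends on $X-\sigma T$. Denoting jumps by square brackets, we have

$$\sigma(2+\epsilon\sigma)=-\frac{[Q]}{[k]},\qquad w'=(w-k_-)(k_+-w)\frac{Q[k_-,w,k_+]}{(1+\epsilon\sigma)K'(w)},\qquad b'=\frac{P'(w)\,w'}{1+\epsilon\sigma}.\tag{7}$$

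$Q[\cdot,\cdot,\cdot]$ is the second divided difference, so the fraction in the middle equation is $1+O(\epsilon)$. We take the root $\sigma=-(k_-+k_+)+O(\epsilon)$.

Fix $N\ge2$, numbers $0=k_0<k_1<\dots<k_N$, and phases $\theta_0=0,\theta_1,\dots,\theta_N$. Put $\delta_j=k_j-k_{j-1}$. The Burgers $N$-front solution is

$$u=\partial_X\ln\tau,\qquad \tau=\sum_{j=0}^N\tau_j,\qquad\tau_j=e^{k_jX+k_j^2T+\theta_j},\qquad \pi_j=\tau_j/\tau.\tag{8}$$

Let $(w_j,b_j)$ be the front from $k_{j-1}$ to $k_j$, with velocity $\sigma_j$. It takes its middle value at $X-\sigma_jT=(\theta_{j-1}-\theta_j)/\delta_j$. Its left state is the right state of the preceding front, or $(0,0)$ if $j=1$. Let $(w^{\rm in},b^{\rm in})$ be the sum of the $N$ fronts, each minus its left state.

The zero-order term with updated velocities is

$$u^\epsilon=\partial_X\ln\sum_{j=0}^Ne^{k_jX+\Omega_jT+\theta_j},\qquad \Omega_j=-\sum_{i\le j}\sigma_i\delta_i=k_j^2+O(\epsilon).\tag{9}$$

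It solves the integrable NF

$$u_T=S^{(2)}[u]+\epsilon\sum_{n=1}^Na_nS^{(n)}[u],\qquad\text{where}\quad \epsilon\sum_{n=1}^Na_nk_j^n=\Omega_j-k_j^2 .\tag{10}$$

Its merged front has the velocity $\bar\sigma=-\Omega_N/k_N$.

The inviscid Riemann problem for the two outer states has an intermediate state $(v_*,h_*)$, with $v_*=\epsilon k_*$ and $h_*=\mathcal C(v_*)$. We denote by $(w_*,b_*)$ the front from this state to the right state, and by $\sigma_*$ its velocity. Its centre is fixed in Section 3.1. The centred rarefaction from $0$ to $v_*$ is denoted by $v^R(x/t)$.

### 2.3 Which wave does the interaction emit?

Define

$$\rho(T)=\frac12\int u_X^2\,dX-\frac1{12}\sum_j\delta_j^3,\qquad \rho_\infty=\frac1{12}\Big(k_N^3-\sum_j\delta_j^3\Big)>0.\tag{11}$$

**Proposition 1.** *The function $\rho$ increases strictly from $0$ to $\rho_\infty$. Its derivatives decay exponentially, and $|\rho''|\le C\rho'$. Moreover,*

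$$\rho=\rho_\infty-\frac14\int R_{21}[u]\,dX,\qquad \rho'=\frac12\int H[u]\,dX,\qquad H=u_Xu_{XXX}-u_{XX}^2+2u_X^3 .\tag{12}$$

*Proof.* A single Burgers front with jump $\delta$ has $\int u_X^2=\delta^3/6$, which gives the two limits. Integration by parts gives $\int R_{21}=k_N^3/3-2\int u_X^2$. The Burgers equation gives $\frac d{dT}\int u_X^2=2\int(u_X^3-u_{XX}^2)=\int H$.

Now $H$ is the Hankel determinant $\det(G^{(i+j)})_{0\le i,j\le2}$, and $G^{(n)}=\sum_jk_j^n\pi_j$. By the Cauchy–Binet formula (this is Pearson's moment inequality),

$$H=\sum_{i<j<l}\pi_i\pi_j\pi_l\,(k_j-k_i)^2(k_l-k_j)^2(k_l-k_i)^2>0.\tag{13}$$

Each product $\pi_i\pi_j\pi_l$ decays exponentially in $|X|+|T|$, because the linear parts of $\ln(\tau_j/\tau_i)$ and $\ln(\tau_l/\tau_i)$ are independent. Every derivative of $\pi_j$ is $O(\pi_j)$. This gives the remaining claims. ∎

The reflected wave is defined by

$$r=\epsilon^3\rho(s)\quad(t\le0),\qquad r_t-r_x+2rr_x=r_{xx}\quad(t\ge0),\tag{14}$$

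with $r$ continuous at $t=0$. It is thus a second Burgers solution, which runs backwards.

By a solution of Eq. (6) we mean a pair with $(w-w^{\rm in},b-b^{\rm in})\in C(\mathbb R;H^1)$ and $w_{XX}\in L^2_{\rm loc}(\mathbb R;L^2)$. It *emerges from the $N$ fronts* if $\|(w-w^{\rm in},b-b^{\rm in})\|_{H^1}$ tends to zero and is integrable as $T\to-\infty$. We write $\ell=\ln(1/\epsilon)$ and $T_\pm=\max(\pm T,0)$.

**Theorem.** *There are $\epsilon_0,C>0$, depending only on $p,g,k_j,\theta_j$, such that for $0<\epsilon<\epsilon_0$ exactly one solution emerges from the $N$ fronts. There is a Lipschitz shift $\xi(T)$, with $|\xi|\le C\epsilon^{5/2}\ell\,T_+^{1/2}$ and $\xi'(+\infty)=0$, for which the following hold.*

*(a) For all $X$ and $T$,*

$$\big|w(X,T)-u^\epsilon\big(X-(\sigma_*-\bar\sigma)T_+-\xi(T),\,T\big)\big|\le C\epsilon.\tag{15}$$

*(b) For all $T$, in the region $X\le-C(|T|+\ell)$ behind the fronts,*

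$$|v-r|\le C\epsilon^{7/2}\ell .\tag{16}$$

*(c) As $t\to+\infty$, $v-\epsilon w_*(X-\sigma_*T-\xi)-v^R(x/t)+v_*\to0$ uniformly in $x$. Here*

$$v_*=\epsilon^3\rho_\infty+O(\epsilon^4),\qquad \sigma_*-\bar\sigma=\frac{2\epsilon\rho_\infty}{k_N}+O(\epsilon^2).\tag{17}$$

### 2.4 Summary and Conclusions

1. The NF remains integrable, and its multi-front solution approximates the flow for all times. The shift $\xi$ is $O(\epsilon)$ up to $t\sim\epsilon^{-5}\ell^{-2}$.
2. Although the fronts are merged over a semi-infinite region, the homological equations are driven only in a bounded one. They are solved by quadratures, without secular terms. With these corrections, $v$ is known everywhere to $O(\epsilon^{7/2}\ell)$, up to the shift; see Eqs. (35) and (39).
3. The merger always emits a wave, even when $\gamma=0$. By Eq. (12), its profile records the total mass of the canonical obstacle as a function of time. By Eq. (13), it is a pure rarefaction.
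4. The merged front departs from the velocity of the NF fitted to the incoming fronts by the first-order amount in Eq. (17). The values in Eq. (17) follow from the inviscid jump conditions. The new results are the existence and uniqueness of the solution, the emitted profile, and the uniform bounds.
5. The theorem concerns weak shocks in a barotropic gas. It does not treat Eq. (1) with arbitrary coefficients, or the KdV case, and we do not claim that $\xi$ is bounded.

## 3. The analysis in detail

Below, $\|\cdot\|$ is the $L^2(dX)$ norm, and $C,c_0,\kappa$ are positive constants independent of $\epsilon$ and of time. We put $T_\epsilon=C_1\ell$. The decay rates $\kappa$ do not depend on $C_1$, which is taken so large that $e^{-\kappa T_\epsilon}\le\epsilon^4$ for all of them. Only values $v=O(\epsilon)$ occur, so we may assume that $p''$ and $g''$ have compact support.

### 3.1 Potentials

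For $U=(Y,Z)$, put $\Phi=Y+\frac12\epsilon Z$, $\Psi=-Y+\frac12\epsilon Z$, $w=\Phi_X$ and $b=\Psi_X$. Define ${\rm Res}[U]=(\mathcal A,\mathcal B)$ by

$$\mathcal A=Y_T-\tfrac12\big(Q(w)+K(w)_X\big),\qquad \mathcal B=\epsilon Z_T-2Z_X+Q(w)-K(w)_X.\tag{18}$$

Substitution gives

$$D\Phi-\epsilon^{-1}\Psi_X-K(w)_X=\mathcal A+\tfrac12\mathcal B,\qquad D\Psi+\epsilon^{-1}P(w)=-\mathcal A+\tfrac12\mathcal B.\tag{19}$$

Hence ${\rm Res}[U]=0$ implies Eq. (6). Unlike Eq. (6), it is regular at $\epsilon=0$.

A constant state $w=k$ corresponds to affine solutions with $Y_T=Q(k)/2$, $Z_T=y$ and $Z_X=z=\frac12(Q(k)+\epsilon y)$.

A front has potentials $U_-+W(X-\sigma T)$, with $U_-$ affine and $W(-\infty)=0$. The second component of $W'$ is $(Q(w)-Q(k_-)-K(w)')/(2+\epsilon\sigma)$, so $W$ is smooth in $\epsilon$ up to $\epsilon=0$. On the right, the potentials approach exponentially another affine solution $U_+$, with

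$$[z]=-\sigma[k],\qquad [y]=\sigma^2[k].\tag{20}$$

At $\epsilon=0$, the front has $Y=\ln(e^{Y_-}+e^{Y_+})$.

Starting from $U_0=0$, the incoming fronts define affine solutions $U_1,\dots,U_N$ and the sum $U^{\rm in}=\sum_jW_j(X-\sigma_jT)$. At $\epsilon=0$, $Y_j=\ln\tau_j$ and

$$y_N=\sum_j(k_j+k_{j-1})^2\delta_j=\tfrac43k_N^3-\tfrac13\sum_j\delta_j^3 .$$

The intermediate state is determined by

$$y_*=y_N-\sigma_*^2(k_N-k_*),\qquad \epsilon z_*=k_*+\epsilon^{-1}\mathcal C(\epsilon k_*)=2k_*+O(\epsilon k_*^2).\tag{21}$$

At $\epsilon=0$ the last equation is $2k_*=0$. The implicit function theorem gives a solution that is smooth in $\epsilon$, with

$$y_*=4\rho_\infty+O(\epsilon),\qquad k_*=\tfrac14\epsilon^2y_*+O(\epsilon^5),\qquad k_*-\tfrac12\epsilon z_*=O(\epsilon^5).$$

By Eq. (20), $z_N=-\bar\sigma k_N$ and $z_N-z_*=-\sigma_*(k_N-k_*)$. Hence $(\sigma_*-\bar\sigma)k_N=z_*+\sigma_*k_*$. This proves Eq. (17).

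Let $U^{\rm out}$ be the potentials of the outgoing front, with the limits $U_N$ on the right and $U_*$ on the left. A translation of the front changes $Y_*(0,0)$ at a nonzero rate. We fix the centre by $Y_*(0,0)=0$.

### 3.2 The homological equation

Let $\mathcal E$ be the class of smooth functions of $(X,T,\epsilon)$, $0\le\epsilon\le\epsilon_0$, all of whose derivatives are $O(e^{-\kappa(|X|+|T|)})$ for some $\kappa>0$. We also use this notation on parts of the plane. Multiplication by functions with polynomially bounded derivatives preserves $\mathcal E$.

We shall need two elementary facts. First, for smooth $F$,

$$F(k+d_1+d_2)-F(k+d_1)-F(k+d_2)+F(k)=d_1d_2\int_0^1\!\!\int_0^1F''(k+\lambda_1d_1+\lambda_2d_2)\,d\lambda_1d\lambda_2.\tag{22}$$

Second, modulo $\mathcal E$, $\ln\tau$ equals $\sum_j\ln(1+\tau_j/\tau_{j-1})$ for $T\le2$, and $\ln(1+\tau_N)$ for $T\ge-2$. To see the first statement, expand $\prod_j(1+\tau_j/\tau_{j-1})$. A term that does not belong to $\tau$ contains $\tau_{j+1}/\tau_j$ but not $\tau_j/\tau_{j-1}$, for some $j$. Its ratio to the product decays both to the right of front $j$ and to the left of front $j+1$, and these fronts separate linearly as $T\to-\infty$. For the second statement, use $\tau_j=C\tau_N^{k_j/k_N}e^{-k_j(k_N-k_j)T}$. The same facts hold for the sum in Eq. (9).

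**Lemma 1.** *For $F(X,T)\in\mathcal E$, the equation $LY\equiv Y_T-2uY_X-Y_{XX}=F$ has the solution $Y=\sum_j\pi_j\psi_j\in\mathcal E$, where*

$$\psi_j=\int_{-\infty}^T\!\int\frac{e^{-(X-X'+2k_j(T-T'))^2/4(T-T')}}{\sqrt{4\pi(T-T')}}\,F(X',T')\,dX'dT'.$$

*Proof.* The Cole–Hopf identity $L(f/\tau)=(f_T-f_{XX})/\tau$ gives

$$L(\pi_j\psi_j)=\pi_j(\partial_T-2k_j\partial_X-\partial_X^2)\psi_j=\pi_jF .$$

Since $\sum\pi_j=1$, $LY=F$.

Put $\zeta=X+2k_jT$. The function $e^{\nu\zeta+\nu^2T}$ solves the homogeneous equation for $\psi_j$. For $|\nu|\le\nu_0$, with $\nu_0$ small, $|F|\le Ce^{-\kappa|T|/2}e^{\nu\zeta+\nu^2T}$. Hence $|\psi_j|\le Ce^{\nu\zeta+\nu^2T}$. In particular $|\psi_j|\le Ce^{-\nu_0|\zeta|+\nu_0^2T}$, which suffices for $T\le0$.

For $T\ge0$, choose $i\ne j$ and put $d=k_i-k_j$. For $0<\vartheta<1$,

$$\pi_j\le(\tau_j/\tau_i)^\vartheta=Ce^{-\vartheta d\zeta-\vartheta d^2T}.$$

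Taking $\nu=\vartheta d$ with small $\vartheta$ gives $\pi_j|\psi_j|\le Ce^{-\vartheta(1-\vartheta)d^2T}$. A weighted geometric mean of the two bounds decays in both $\zeta$ and $T$. Derivatives are treated in the same way, because they pass to $F$ or multiply $\pi_j$ by bounded factors. ∎

### 3.3 The approximate solution

Let $\chi$ be a smooth step, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define the outer field and the approximate solution by

$$U^o=\chi(s)U_*+\sum_{n=0}^2\epsilon^n\big(0,f_n(s)\big),\tag{23}$$

$$\hat U=(1-\chi(T))U^{\rm in}+\chi(T)U^{\rm out}+\chi(-X)\big(U^o-\chi(T)U_*\big)+\sum_{n=0}^2\epsilon^n\big(Y^{(n)},Z^{(n)}\big).\tag{24}$$

The functions $Y^{(n)},Z^{(n)}\in\mathcal E$ and $f_n$ are independent of $\epsilon$ and are still to be chosen. The $f_n$ decay exponentially, with all their derivatives. Modulo $\mathcal E$,

$$\hat U=U^{\rm in}+\chi(-X)U^o\quad(T\le2),\qquad \hat U=U^{\rm out}+\chi(-X)(U^o-U_*)\quad(T\ge-2).\tag{25}$$

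**The outer residual.** Write $U_*=(0,\,y_*s+Z_*(0,0))+(Y_*,\frac12Q(k_*)X)$. By Section 3.1, $Y_*=O(\epsilon^5|X|+\epsilon^4|T|)$ and $Q(k_*)=O(\epsilon^4)$. Put

$$\mathcal F(s)=\chi(s)\big(y_*s+Z_*(0,0)\big)+\sum_n\epsilon^nf_n(s).$$

Consider the region $X\le1$, $T\le T_\epsilon$. Where $|s|\le1$ we have $|X|\le C\ell/\epsilon$, so the fields $w^o,b^o$ of $U^o$ both equal $\frac14\epsilon^2\mathcal F'(s)+O(\epsilon^5\ell)$. Where $|s|\ge1$, $U^o$ is an exact affine solution plus $(0,\sum\epsilon^nf_n)$. The operator $\epsilon\partial_T-2\partial_X$ annihilates functions of $s$, and $K(w^o)_X=O(\epsilon^3)$. Therefore, in this region and with all derivatives in $X$ and $T$,

$${\rm Res}[U^o]=O(\epsilon^3e^{-\kappa|s|}).\tag{26}$$

**The inner residual.** We claim that $\mathcal R={\rm Res}[\hat U]-\chi(-X){\rm Res}[U^o]$ belongs to $\mathcal E$. Use Eq. (25), and recall that all the $\sigma_j$ and $\sigma_*$ are negative.

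- For $T\le2$, $X\le-1$, we have $U^{\rm in}\in\mathcal E$.
- For $T\le2$, $X\ge-1$, the outer terms are in $\mathcal E$. By Eq. (22), ${\rm Res}[U^{\rm in}]$ consists of products of tails of different fronts, and is in $\mathcal E$.
- For $T\ge2$, $X\ge-1$, $\hat U$ equals the exact solution $U^{\rm out}$ modulo $\mathcal E$, and $\chi(-X){\rm Res}[U^o]\in\mathcal E$.
- For $T\ge2$, $X\le-1$, Eq. (22) leaves terms with the factor $(w_*-k_*)(w^o-k_*)$ and its derivatives. Up to polynomials, these are bounded by $\exp\{-\kappa(\sigma_*T-X)_+-\kappa s_+\}$. If $|X|\le2|\sigma_*|T$, then $s\ge T/2$; otherwise $\sigma_*T-X\ge|X|/2$. So these terms are in $\mathcal E$.

**The corrections.** By Eq. (26), $\mathcal R$ and ${\rm Res}[\hat U]$ have the same Taylor coefficients through $\epsilon^2$. We make them vanish for $n=0,1,2$ in turn.

For $n=0$, choose $Y^{(0)}$ so that $\hat Y=\ln\tau$ at $\epsilon=0$. By Section 3.2, $Y^{(0)}\in\mathcal E$, and $\mathcal A$ vanishes at this order.

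For $n\ge1$, the coefficient of $\epsilon^n$ in $\mathcal A$ is $LY^{(n)}$ plus an element of $\mathcal E$. That element depends only on lower orders, since $Z$ enters $w$ with a factor $\epsilon$. Lemma 1 gives $Y^{(n)}$.

Once $Y^{(n)}$ is known, the coefficient of $\epsilon^n$ in $\mathcal B$ is $-2\partial_X\big(Z^{(n)}+\chi(-X)f_n(T)\big)+B_n$, with a known $B_n\in\mathcal E$. It vanishes if

$$f_n(T)=-\tfrac12\int_{-\infty}^\infty B_n\,dX,\qquad Z^{(n)}=-\tfrac12\int_X^\infty B_n\,dX'-\chi(-X)f_n(T)\in\mathcal E .$$

Thus $\mathcal R\in\epsilon^3\mathcal E$.

**The emitted profile.** At $\epsilon=0$, $\mathcal B=0$ reads $\hat Z_X=u^2-u_X$. Also, $\hat Z_T$ tends to $y_N$ as $X\to+\infty$ and to $\mathcal F'(T)$ as $X\to-\infty$. Hence, at $\epsilon=0$,

$$\mathcal F'(T)=y_N-\int(u^2)_T\,dX=y_N-\tfrac43k_N^3+2\int u_X^2\,dX=4\rho(T).$$

It follows that, for $X\le1$ and $T\le T_\epsilon$, with all derivatives,

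$$(w^o,b^o)=\epsilon^{-1}(v_*,h_*)\,\rho(s)/\rho_\infty+O(\epsilon^3e^{-\kappa|s|}).\tag{27}$$

Let $E=(E_1,E_2)$ be the two expressions in Eq. (19) for $\hat U$, and let $(\hat w,\hat b)$ be its fields. The outer field extends over a length $O(1/\epsilon)$ in $X$, so

$$\|E\|_{H^2}\le C\epsilon^{5/2}e^{-\kappa T_-}\qquad(T\le T_\epsilon).\tag{28}$$

Every exact front is compressive: $\epsilon Dw_j=-(1+\epsilon\sigma_j)w_j'<0$, and likewise for $w_*$. Eqs. (25) and (27) therefore give, for $T\le T_\epsilon$,

$$\epsilon D\hat w\le\lambda(T)\equiv Ce^{-\kappa|T|}+C\epsilon^3\mathbf 1_{[0,T_\epsilon]},\qquad\int\lambda\,dT\le C.\tag{29}$$

### 3.4 Two energy relations

Let $(A,B)$ be a reference pair with $A$ and $A_X$ bounded. Put $\alpha=w-A$, $\beta=b-B$ and $\Delta F=F(w)-F(A)$. Then

$$D\alpha-\epsilon^{-1}\beta_X=(\Delta K)_{XX}+e_1,\qquad D\beta+\epsilon^{-1}(\Delta P)_X=e_2,\tag{30}$$

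where $-e=-(e_1,e_2)$ is the residual of $(A,B)$ in Eq. (6).

For fixed $\epsilon$, the first equation is uniformly parabolic, and the second determines $\beta$ by integration in $t$. The standard iteration gives a unique local solution with $(\alpha,\beta)\in C(H^1)$ and $\alpha\in L^2(H^2)$. It continues as long as its $H^1$ norm is small. The identities below hold in this class, by mollification. We derive them assuming $\|(\alpha,\beta)\|_{H^1}\le d_0$, with $d_0$ small and fixed.

Put

$$\eta=\tfrac12\beta^2-\int_A^w\big(P(k)-P(A)\big)dk,\qquad P(w|A)=\Delta P-P'(A)\alpha .$$

Then $\eta=\frac12(\alpha^2+\beta^2)+O(\epsilon\alpha^2)$ and $P(w|A)=\epsilon(2+O(\epsilon))\alpha^2$. Eq. (30) gives

$$D\eta+\epsilon^{-1}(\beta\Delta P)_X=-\Delta P\,(\Delta K)_{XX}-P(w|A)\,DA+\beta e_2-\Delta P\,e_1.\tag{31}$$

Derivatives are controlled with a cross term of Kawashima's type [18].

**Lemma 2.** *There is a constant $M$ such that, for small $\epsilon$ and $d_0$, $J=\frac12\|(\alpha_X,\beta_X)\|^2-M\epsilon\int\alpha\beta_X$ satisfies*

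$$J'+\|\alpha_{XX}\|^2+\|\beta_X\|^2\le C\mathcal N,\qquad \mathcal N=\|\alpha_X\|^2+\int(A_X^2+A_{XX}^2)\alpha^2+\|e_1\|^2+\|e_2\|_{H^1}^2.\tag{32}$$

*Proof.* Write Eq. (30) as $D\alpha-\epsilon^{-1}\beta_X=F_1$, $D\beta-\epsilon^{-1}\alpha_X=F_2$, where $F_2=e_2-(\Delta Q)_X$. Then

$$\tfrac12\tfrac d{dT}\|(\alpha_X,\beta_X)\|^2=\int(\beta_XF_{2,X}-\alpha_{XX}F_1),$$

$$\epsilon\tfrac d{dT}\int\alpha\beta_X=\|\beta_X\|^2-\|\alpha_X\|^2+\epsilon\int(F_1\beta_X-\alpha_XF_2).$$

With $\Lambda=|\alpha_X|+\alpha_X^2+(|A_X|+|A_{XX}|)|\alpha|$, the chain rule gives

$$(\Delta K)_{XX}=(2+O(\epsilon))\alpha_{XX}+O(\Lambda),\quad(\Delta Q)_X=O(\Lambda),\quad(\Delta Q)_{XX}=O(|\alpha_{XX}|+\Lambda).$$

Since $\|\alpha_X^2\|\le Cd_0\|\alpha_X\|_{H^1}$, we have $\|\Lambda\|^2\le C\mathcal N+Cd_0^2\|\alpha_{XX}\|^2$. The right side of the first identity is therefore at most $-\frac32\|\alpha_{XX}\|^2+C_2\|\beta_X\|^2+C\mathcal N$. Take $M=C_2+2$. The terms with the factor $M\epsilon$ are absorbed for small $\epsilon$. ∎

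### 3.5 From $T=-\infty$ through the collision

Here we use the antiderivative method [13, 14], in the effective variables as in [17]. Take $(A,B)=(\hat w,\hat b)$, so that $e=-E_X$. The differences $\varphi=\Phi-\hat\Phi$ and $\psi=\Psi-\hat\Psi$ obey

$$D\varphi-\epsilon^{-1}\psi_X=(\Delta K)_X-E_1,\qquad D\psi-\epsilon^{-1}c^2\varphi_X=-\epsilon^{-1}P(w|A)-E_2,\tag{33}$$

with $c=c(\epsilon A)$. Assume $\|(\varphi,\psi)\|_{H^2}\le d_0$, and put $I_0=\frac12\int(\varphi^2+c^{-2}\psi^2)$. The singular terms cancel in $I_0'$. Moreover, $D(c^{-2})=p''c^{-4}\epsilon DA\le C\lambda$ by Eq. (29). Hence

$$I_0'\le-\big(2-C\epsilon-C\|\psi\|_\infty\big)\|\alpha\|^2+C\lambda I_0+C\|E\|I_0^{1/2}.\tag{34}$$

Since $\epsilon DA$ is bounded, Eq. (31) gives

$$\Big(\int\eta\Big)'\le-\|\alpha_X\|^2+C\|\alpha\|^2+C\|e\|\Big(\int\eta\Big)^{1/2}.$$

For a small fixed $\vartheta$, the functional $I=I_0+\vartheta\int\eta+\vartheta^2J$ is equivalent to $\|(\varphi,\psi)\|_{H^2}^2$. By Lemma 2,

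$$I'+c_0\|\alpha\|_{H^2}^2\le C\lambda I+C\|E\|_{H^2}I^{1/2}+C\|E\|_{H^2}^2 .$$

**Existence.** As in the construction of multi-solitons [19], start with $\varphi=\psi=0$ at $T=-n$. Gronwall's inequality and Eqs. (28), (29) give, uniformly in $n$,

$$\|(\varphi,\psi)\|_{H^2}\le C\epsilon^{5/2}\ell\,e^{-\kappa T_-}\qquad(T\le T_\epsilon),\tag{35}$$

together with a bound on $\int\|\alpha\|_{H^2}^2dT$. This improves the smallness assumption, so the solutions exist up to $T_\epsilon$.

By the equations, the time derivatives are locally bounded in $L^2(L^2)$. A subsequence therefore converges locally uniformly, and weakly in the above norms, to a solution on $(-\infty,T_\epsilon]$ that obeys Eq. (35). Its continuity in $H^1$ follows from Eq. (30). By Eq. (25), it emerges from the $N$ fronts.

**Uniqueness.** Let a second solution emerge from the same fronts, with perturbation $(\tilde\alpha,\tilde\beta)$. This perturbation tends to zero and is integrable in $H^1$ near $T=-\infty$.

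Define $\tilde\varphi,\tilde\psi$ by integrating Eq. (33) in $t$ from $-\infty$ at fixed $x$, with $\tilde\alpha,\tilde\beta$ in place of $\varphi_X,\psi_X$. The integrals converge in $L^2$ and tend to zero as $T\to-\infty$. By Eq. (30), their $X$-derivatives are $\tilde\alpha,\tilde\beta$.

Now repeat the computation of Eq. (34) for $(\tilde\varphi-\varphi,\tilde\psi-\psi)$. The terms $E$ cancel, and the nonlinear term is $O((|\alpha|+|\tilde\alpha|)|\tilde\alpha-\alpha|)$. Hence

$$I_0'\le C\big(\lambda+\|\alpha\|_\infty^2+\|\tilde\alpha\|_\infty^2\big)I_0 .$$

The coefficient is integrable and $I_0(-\infty)=0$, so $I_0=0$ at early times. Local uniqueness extends this to all times.

### 3.6 The reflected wave at large times

Define $V$ near $0$ by $c(V(\omega))=1-\omega$, so that $V(\omega)=\omega/2+O(\omega^2)$. Put $\omega_*=1-c(v_*)=2\epsilon^3\rho_\infty+O(\epsilon^4)$. For $t\ge0$, let

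$$\omega_t+(\omega-1)\omega_x=\omega_{xx},\qquad\omega(x,0)=\omega_*\,\rho(\epsilon^2x/2)/\rho_\infty .$$

Set $v^r=V(\omega)$, $h^r=\mathcal C(v^r)-v^r_x$ and $(R,\tilde R)=\epsilon^{-1}(v^r-v_*,h^r-h_*)$. Let $e^r$ be the residual of $\epsilon^{-1}(v^r,h^r)$ in Eq. (6).

**Lemma 3.**

*(i) $\int_0^\infty\|e^r\|\,dT\le C\epsilon^3$ and $\int_0^\infty(\|e_1^r\|^2+\|e^r_2\|_{H^1}^2)\,dT\le C\epsilon^6$.*

*(ii) $R,R_X,R_{XX}$ are $O(\epsilon^2)$, and $n(T)=\|R_X\|_\infty^2+\|R_{XX}\|_\infty^2+\sup_X(\epsilon DR)_-$ satisfies $\int_0^\infty n\,dT\le C$.*

*(iii) For $X\ge-T/\epsilon$, $|R|+|R_X|+|R_{XX}|\le Ce^{-\kappa s}$.*

*(iv) For $0\le T\le T_\epsilon$, $\epsilon^{-1}\|(v^r,h^r)-(v_*,h_*)\rho(s)/\rho_\infty\|_{H^1}\le C\epsilon^3$.*

*Proof.* In this proof, norms of unscaled quantities are taken in $dx$. The slope $q=\omega_x$ obeys $q_t+(\omega-1)q_x+q^2=q_{xx}$. By Proposition 1 and the maximum principle, $0<q\le C\epsilon^5/(1+\epsilon^5t)$. Also $\int q=\omega_*$. Integration by parts gives

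$$\begin{aligned}\tfrac d{dt}\|q\|^2&=-2\|q_x\|^2-\textstyle\int q^3,\\ \tfrac d{dt}\|q_x\|^2&=-2\|q_{xx}\|^2-5\textstyle\int qq_x^2,\\ \tfrac d{dt}\|q_{xx}\|^2&=-2\|q_{xxx}\|^2-7\textstyle\int qq_{xx}^2 .\end{aligned}\tag{36}$$

So $\|q\|$, $\|q_x\|$ and $\|q_{xx}\|$ stay below their initial values, which are $O(\epsilon^4)$, $O(\epsilon^6)$ and $O(\epsilon^8)$.

To obtain decay, fix $t$ and put $\tilde q(x,t')=q/(1+(t-t')q)$ for $0\le t'\le t$. This function solves an equation $\tilde q_{t'}+a\tilde q_x=\tilde q_{xx}$ with a smooth bounded coefficient $a$. Its total variation therefore does not increase. The initial slope $q_0$ satisfies $|q_0'|\le C\epsilon^2q_0$, by Proposition 1. Since $q_0/(1+tq_0)\le\min(q_0,\,t^{-7/8}q_0^{1/8})$,

$$\|q_x(t)\|_{L^1}\le C\epsilon^2\int\frac{q_0\,dx}{1+tq_0}\le C\epsilon^5(1+\epsilon^5t)^{-7/8}.$$

Apply Nash's inequality $\|f\|^6\le C\|f\|_{L^1}^4\|f_x\|^2$ in the second line of Eq. (36), on $[t/2,t]$. It gives $\|q_x\|\le Ct^{-1/4}\epsilon^5(1+\epsilon^5t)^{-7/8}$. The last two lines give $\|q_{xx}(t)\|\le t^{-1/2}\|q_x(t/2)\|$. Also $\|q^2\|\le\|q\|_\infty^{3/2}\omega_*^{1/2}$. Consequently,

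$$\int_0^\infty\!\|q_x\|dt\le C\epsilon^{5/4},\quad\int_0^\infty\!\|q_{xx}\|dt\le C\epsilon^{15/4},\quad\int_0^\infty\!\|q^2\|dt\le C\epsilon^4,\quad\int_0^\infty\!\|q_x\|_\infty dt\le C\epsilon^{5/2}.\tag{37}$$

(i) We have $v^r_t=V'(cq+q_x)$. The residuals of $(v^r,h^r)$ in Eq. (3) are

$$\varrho_1=(2-g')v^r_{xx}-V''q^2-g''(v_x^r)^2,\qquad \varrho_2=-c'(v_x^r)^2-cV''q^2-(V'q_x)_x .$$

Both are $O(\epsilon^3|q_x|+q^2+|q_{xx}|)$. Thus $\int\|\varrho\|dt\le C\epsilon^{15/4}$ and $\|\varrho\|\le C\epsilon^8$. Further,

$$\varrho_{2,x}=O(q^3+q|q_x|+q_x^2+q|q_{xx}|+|q_{xxx}|),$$

so the dissipation in Eq. (36) gives $\int\|\varrho_{2,x}\|^2dt\le C\epsilon^{16}$. Since $e^r=\epsilon^{-3}\varrho$, passing to $X,T$ multiplies $\int\|\varrho\|dt$, $\int\|\varrho\|^2dt$ and $\int\|\varrho_{2,x}\|^2dt$ by $\epsilon^{-1/2}$, $\epsilon^{-3}$ and $\epsilon^{-5}$, respectively.

(ii) Use $R_X=\epsilon^{-2}V'q$, $R_{XX}=\epsilon^{-3}O(|q_x|+q^2)$, $\epsilon DR\ge-C\epsilon^{-2}|q_x|$, the bound $\|q_x\|_\infty\le C\epsilon^7$, and Eq. (37).

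(iii) With $\nu=\kappa\epsilon^2$, the function $\exp\{-\nu(x+t)+\nu(\nu+\omega_*)t\}$ is a supersolution of the linear equations obeyed by $\omega_*-\omega$, $q$ and $\pm q_x$. Multiplied by $C\epsilon^3$, $C\epsilon^5$ and $C\epsilon^7$, it dominates their initial values. The region $X\ge-T/\epsilon$ is $x\ge0$, and there the function is at most $e^{-\kappa s}$.

(iv) For $t\le C\ell/\epsilon^2$, integration of the equations along $x+t={\rm const}$ shows that $\omega(x,t)-\omega(x+t,0)$ has norm $O(\epsilon^4\ell)$. Its $x$-derivative has norm $O(\epsilon^6\ell)$. The term $v^r_x$ in $h^r$, and the nonlinear parts of $V$ and $\mathcal C\circ V$, obey the same bounds. Rescaling multiplies the two norms by $\epsilon^{-1/2}$ and $\epsilon^{-3/2}$. ∎

### 3.7 After the collision

For $T\ge T_\epsilon$ we use the method of a weight and a shift, due to Kang and Vasseur [15] and applied to a shock with a rarefaction in [11]. Lemma 3 allows us to push its error below the amplitude of the rarefaction. Let

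$$(A,B)=(w_*,b_*)(X-\sigma_*T-\xi)+(R,\tilde R),\qquad m=1+\sqrt\epsilon\,(w_*-k_*),$$

$$\xi'=-2\bar\alpha,\qquad \xi(T_\epsilon)=0,\qquad\bar\alpha=\frac1{\delta_*}\int w_*'\alpha\,dX,\qquad\delta_*=k_N-k_* .$$

The right side of the equation for $\xi$ is Lipschitz in $\xi$, and $|\xi'|\le1$ while $\|(\alpha,\beta)\|_{H^1}\le d_0$. We put $\xi=0$ for $T\le T_\epsilon$. By Eqs. (25), (27), (35) and Lemma 3(iv), $\|(\alpha,\beta)\|_{H^1}\le C\epsilon^{5/2}\ell$ at $T=T_\epsilon$.

The forcing in Eq. (30) is $e=\xi'(w_*',b_*')+\tilde e$. Here $\tilde e$ consists of $-e^r$ and of derivatives of the overlaps (22) for $K$ and $Q$, with $d_1d_2=(w_*-k_*)R$. For $X\ge-T/\epsilon$ we have $s\ge T/2$ and use Lemma 3(iii). For $X\le-T/\epsilon$ we use the tail of the front. The overlaps thus have $H^2$ norm at most $C\epsilon^{-1/2}e^{-\kappa T}$. Hence $\tilde e$ obeys the bounds of Lemma 3(i) on $[T_\epsilon,\infty)$.

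Put $\Theta=\|\alpha_X\|^2+\int w_*'(\alpha^2+\beta^2)$. Multiply Eq. (31) by $m$ and integrate. Apart from the contribution of $\tilde e$, $\frac d{dT}\int m\eta$ is the sum of four terms:

$$\begin{aligned}
\int\big(\eta\,Dm+\epsilon^{-1}m_X\beta\Delta P\big)&\le-\frac1{2\sqrt\epsilon}\int w_*'(\alpha+\beta)^2+C\sqrt\epsilon\,\Theta,\\
\int(m\Delta P)_X(\Delta K)_X&\le-2\|\alpha_X\|^2+C\sqrt\epsilon\,\Theta+Cn\|\alpha\|^2,\\
-\int mP(w|A)\,DA&\le2\int w_*'\alpha^2+C\sqrt\epsilon\,\Theta+Cn\|\alpha\|^2,\\
\xi'\int m(\beta b_*'-\Delta P\,w_*')&\le-3\delta_*\bar\alpha^2+\int w_*'(\alpha+\beta)^2+C\sqrt\epsilon\,\Theta .
\end{aligned}$$

They are obtained as follows.

- In the first, $Dm=-(\epsilon^{-1}+\sigma_*+\xi')m_X$ and $\beta\Delta P-\eta=-\frac12(\alpha+\beta)^2+O(\epsilon\alpha^2+\epsilon\beta^2)$.
- In the second, $(\Delta P)_X$ and $(\Delta K)_X$ equal $-\alpha_X$ and $2\alpha_X$, up to $O(\epsilon|\alpha_X|+\epsilon|A_X\alpha|)$.
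- In the third, $\epsilon DA=-(1+O(\epsilon))w_*'+\epsilon DR$.
- In the fourth, $b_*'=-(1+O(\epsilon))w_*'$ by Eq. (7). The main part is $-2\bar\alpha\int w_*'(\alpha-\beta)=-4\delta_*\bar\alpha^2+2\bar\alpha\int w_*'(\alpha+\beta)$, to which we apply Young's inequality.

We now use the Poincaré inequality of [15, Lemma 2.9]: if $\bar f$ is the mean of $f$ on $[0,1]$, then

$$\int_0^1(f-\bar f)^2d\zeta\le\frac12\int_0^1\zeta(1-\zeta)f'^2d\zeta .$$

Take $\zeta=(w_*-k_*)/\delta_*$. By Eq. (7), $\zeta_X=(1+O(\epsilon))\delta_*\zeta(1-\zeta)$, and so

$$\int w_*'\alpha^2\le\delta_*\bar\alpha^2+\big(\tfrac12+C\epsilon\big)\|\alpha_X\|^2 .\tag{38}$$

The sum of the four terms is therefore at most

$$-(1-C\epsilon)\|\alpha_X\|^2-\delta_*\bar\alpha^2-\Big(\frac1{2\sqrt\epsilon}-1\Big)\int w_*'(\alpha+\beta)^2+C\sqrt\epsilon\,\Theta+Cn\|\alpha\|^2 .$$

By Eq. (38) again, this is at most $-c_0(\Theta+\xi'^2)+Cn\|\alpha\|^2$.

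Since $|w_*''|\le Cw_*'$, the quantity $\mathcal N$ of Lemma 2 is bounded by $C(\Theta+\xi'^2+n\|\alpha\|^2+\|\tilde e_1\|^2+\|\tilde e_2\|_{H^1}^2)$. For a small fixed $\vartheta$, $I=\int m\eta+\vartheta J$ is equivalent to $\|(\alpha,\beta)\|_{H^1}^2$, and

$$I'+c_0\big(\Theta+\xi'^2+\|\alpha_{XX}\|^2+\|\beta_X\|^2\big)\le CnI+C\|\tilde e\|I^{1/2}+C\|\tilde e_1\|^2+C\|\tilde e_2\|_{H^1}^2 .$$

Gronwall's inequality and Lemma 3 yield

$$\sup_{T\ge T_\epsilon}\|(\alpha,\beta)\|_{H^1}^2+\int_{T_\epsilon}^\infty\big(\Theta+\xi'^2+\|\alpha_{XX}\|^2+\|\beta_X\|^2\big)dT\le C\epsilon^5\ell^2 .\tag{39}$$

This improves the smallness assumption, so the solution is global. The bound on $\xi$ follows from the Cauchy–Schwarz inequality.

By Eq. (39) and the first identity in the proof of Lemma 2, both $\|(\alpha_X,\beta_X)\|^2$ and its derivative are integrable in time. Hence it tends to zero, and so do $\|(\alpha,\beta)\|_\infty$ and $\xi'$.

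### 3.8 Completion of the proof

By Eqs. (35) and (39), $w$ differs from the reference function by $O(\epsilon^{5/2}\ell)$ at all times. It remains to examine the reference function.

(a) Each exact front differs by $O(\epsilon)$, uniformly, from its $\epsilon=0$ profile moving at the same velocity. The outer field is $O(\epsilon^2)$. By Eq. (25) and Section 3.2, on each of the half-planes $T\le0$ and $T\ge0$,

$$\hat w-u^\epsilon\big(X-(\sigma_*-\bar\sigma)T_+,T\big)$$

is therefore $O(\epsilon)$ plus an element of $\mathcal E$, for $T\le T_\epsilon$. That element vanishes at $\epsilon=0$, where both functions equal $u$, so it is $O(\epsilon)$ too. For $T\ge T_\epsilon$, both $A$ and the shifted $u^\epsilon$ are within $O(\epsilon)$ of $w_*(X-\sigma_*T-\xi)$.

(b) For large $C$, the tails of the fronts and the terms in $\mathcal E$ are $O(\epsilon^3)$ in the region $X\le-C(|T|+\ell)$. For $t\le0$, Eq. (16) then follows from Eq. (27). For $t\ge0$, Eq. (27) and Lemma 3(iv) up to $T_\epsilon$, and Eq. (39) afterwards, give

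$$v=V(\omega)+O(\epsilon^{7/2}\ell)=\omega/2+O(\epsilon^{7/2}\ell).$$

The difference $d=\omega-2r$ is $O(\epsilon^4)$ at $t=0$. It obeys $d_t+(2r-1)d_x+qd=d_{xx}$ with $q>0$, and hence remains $O(\epsilon^4)$.

(c) A Burgers solution with increasing data that approach their limits exponentially converges uniformly to the centred rarefaction with those limits [20]. Hence $V(\omega)-v^R(x/t)\to0$ uniformly. We have shown that $\alpha\to0$ uniformly, and Eq. (17) was proved in Section 3.1. ∎

## 4. Two worked examples

### 4.1 Two fronts of equal strength

Take $k_1=1$, $k_2=2$ and $\theta_j=0$. Then $\tau=e^{X+T}\big(1+2e^T\cosh(X+2T)\big)$ and $H=4\pi_0\pi_1\pi_2$. With $a=e^{-T}/2$, Eq. (12) gives $\rho'=\frac a2\int(a+\cosh X)^{-3}dX$. Therefore

$$\rho(T)=\frac14\int\frac{dX}{(a+\cosh X)^2}=\frac1{2(1-a^2)}\left(1-\frac{a\arccos a}{\sqrt{1-a^2}}\right),$$

continued analytically to $a\ge1$. The emitted wave rises from $0$ to $\epsilon^3/2$, and the velocity update of the merged front is $\epsilon/2+O(\epsilon^2)$.

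### 4.2 The polytropic gas

To compare with Eq. (1), insert $Z_X=w^2-w_X+O(\epsilon)$ into $w_T=Y_{XT}+\frac12\epsilon Z_{XT}$. This formal reduction, which was not used in the proof, gives

$$3\alpha_1=2+\tfrac14p'''(0),\qquad3\alpha_2=\tfrac12g''(0),\qquad3\alpha_3=\tfrac12g''(0)-1,\qquad\alpha_4=-\tfrac12 .$$

Hence $\gamma=\frac32+\frac16p'''(0)-\frac12g''(0)$.

Consider the pressure law $v^{-\Gamma}$, $\Gamma\ge1$, with constant viscosity and unit specific volume at $x=-\infty$. The normalization (4) measures volume in units of $4/(\Gamma+1)$. It gives $p'''(0)=-16(\Gamma+2)/(\Gamma+1)$ and $g''(0)=-8/(\Gamma+1)$, so that

$$\gamma=\frac{1-7\Gamma}{6(\Gamma+1)}\neq0 .$$

The obstacle is thus present in every such gas, and the Theorem applies. If the physical volume jumps of the incoming shocks are $\Delta_j$, the emitted rarefaction has, to leading order, the strength

$$\frac{(\Gamma+1)^2}{192}\Big[\Big(\sum_j\Delta_j\Big)^3-\sum_j\Delta_j^3\Big]$$

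and the shape $\rho/\rho_\infty$.

## References

1. A. Veksler, Y. Zarmi, *Perturbative analysis of wave interactions in nonlinear systems*, arXiv:nlin/0503019.
2. A. Veksler, Y. Zarmi, *Wave interactions and the analysis of the perturbed Burgers equation*, arXiv:nlin/0503020.
3. Y. Hiraoka, Y. Kodama, *Normal form and solitons*, arXiv:nlin/0206021.
4. R. A. Kraenkel, J. G. Pereira, E. C. de Rey Neto, *Linearizability of the perturbed Burgers equation*, arXiv:solv-int/9703009.
5. G. B. Whitham, *Linear and Nonlinear Waves*, Wiley, 1974, Chapter 4.
6. R. Courant, K. O. Friedrichs, *Supersonic Flow and Shock Waves*, Interscience, 1948.
7. M. J. Lighthill, *The energy distribution behind decaying shocks. I. Plane waves*, Phil. Mag. 41 (1950).
8. D. Serre, *Solutions globales $(-\infty<t<+\infty)$ des systèmes paraboliques de lois de conservation*, Ann. Inst. Fourier 48 (1998), 1069–1091.
9. T. Gallay, A. Scheel, *Viscous shocks and long-time behavior of scalar conservation laws*, arXiv:2306.13341.
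10. A. Bressan, L. Caravenna, W. Shen, *Local asymptotic patterns for viscous approximations of conservation laws*, arXiv:2605.00189.
11. M.-J. Kang, A. F. Vasseur, Y. Wang, *Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier–Stokes equations*, arXiv:2104.06590.
12. L.-A. Li, D. Wang, Y. Wang, *Vanishing viscosity limit to two interacting shocks from the same family for the compressible Navier–Stokes equations*, arXiv:2608.06173.
13. A. Matsumura, K. Nishihara, *On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas*, Japan J. Appl. Math. 2 (1985).
14. J. Goodman, *Nonlinear asymptotic stability of viscous shock profiles for conservation laws*, Arch. Rational Mech. Anal. 95 (1986).
15. M.-J. Kang, A. F. Vasseur, *Contraction property for large perturbations of shocks of the barotropic Navier–Stokes system*, J. Eur. Math. Soc. 23 (2021).
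16. D. Bresch, B. Desjardins, *On the construction of approximate solutions for the 2D viscous shallow water model and for compressible Navier–Stokes models*, J. Math. Pures Appl. 86 (2006).
17. L. He, F. Huang, *Nonlinear stability of large amplitude viscous shock wave for general viscous gas*, J. Differential Equations 269 (2020).
18. Y. Shizuta, S. Kawashima, *Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation*, Hokkaido Math. J. 14 (1985).
19. Y. Martel, *Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg–de Vries equations*, Amer. J. Math. 127 (2005).
20. A. M. Il'in, O. A. Oleinik, *Asymptotic behavior of solutions of the Cauchy problem for some quasilinear equations for large values of the time*, Mat. Sb. 51 (1960).
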